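\documentclass[a4paper,UKenglish,autoref]{lipics-v2019}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\title{The edge density of graphs with bounded local connectivity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The edge density of graphs with bounded local connectivity}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\f}{\frac}
\newcommand{\BB}{{\cal B}}
\newcommand{\KK}{{\cal K}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}

\begin{document}

\maketitle

\begin{abstract}
Suppose that no two nodes of a simple $n$-node graph are joined by more than $k$ internally disjoint paths.
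The largest possible number of edges is $(c_k+o(1))n$, where $c_k$ depends only on $k$.
In 1962, Bollob\'as \& Erd\H{o}s \cite{BE} conjectured a formula that gives $c_k=(k+1)/2$.
The formula is correct for $k \leq 3$, and for edge disjoint paths, but it fails for every $k \geq 4$.
The growth rate of $c_k$ has remained undetermined:
a construction of S{\o}rensen \& Thomassen \cite{ST} gives about $k/2+3/4$, and a theorem of Mader \cite{M-deg} gives $c_k \leq k$.

We close this gap by proving that $c_k=(4-2\sqrt{3}+o(1))k \approx 0.536k$.
Thus the conjectured value is wrong already in the leading term,
and the average degree that forces $k$ internally disjoint paths between some two nodes is $(8-4\sqrt{3}+o(1))k$.
The same constant gives the extremal density of graphs with no subdivision of $K_{2,k}$.
\end{abstract}

\section{Introduction} \label{s:intro}

All graphs are finite and simple, unless stated otherwise.
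The {\bf local connectivity} $\ka(x,y)$ of two nodes of a graph $G=(V,E)$
is the size of a largest family of internally disjoint $xy$-paths.
We call $G$ {\bf $k$-limited} if $\ka(x,y) \leq k$ for all distinct $x,y \in V$,
and write $f_k(n)$ for the largest number of edges in a $k$-limited graph on $n$ nodes.
Taking disjoint unions shows that $f_k$ is superadditive, so
$$
c_k=\lim_{n \rightarrow \infty} \f{f_k(n)}{n}=\sup_n \f{f_k(n)}{n}
$$
is well defined. How fast does $c_k$ grow?

Copies of $K_{k+1}$ that share one node form a $k$-limited graph with $(k+1)(n-1)/2$ edges.
Bollob\'as and Erd\H{o}s \cite{BE} conjectured that these graphs are extremal;
see also \cite[Chapter~I]{B-book} and \cite[Problem~915]{EP}.
This is so for $k=2$ by B\'artfai \cite{Ba} and for $k=3$ by Bollob\'as \cite{B},
and Mader \cite{M-ext} proved the version for edge disjoint paths for all $k$.
For internally disjoint paths the conjecture was refuted by Leonard \cite{L} when $k=4$, and by Mader \cite{M-ext} when $k \geq 5$.
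S{\o}rensen and Thomassen \cite{ST} then showed that $c_4=8/3$,
and that $c_k \geq \f{k^2+k-2}{2k-1}$ in general. This exceeds the conjectured value by less than $1/4$.

In the other direction, Mader \cite{M-deg} proved that a graph of minimum degree at least $k+1$
has two nodes with $\ka(x,y) \geq k+1$.
Hence every subgraph of a $k$-limited graph has a node of degree at most $k$, and $c_k \leq k$.
To the best of our knowledge, neither of the leading coefficients $1/2$ and $1$ has been improved since.
We determine the correct one. Throughout the paper
$$
\ga=4-2\sqrt{3}=0.5358\ldots \qquad \mbox{and} \qquad \eta=2\ga-1=7-4\sqrt{3}=0.0717\ldots
$$

\begin{theorem} \label{t1}
$c_k=(\ga+o(1))k$ as $k \rightarrow \infty$.
\end{theorem}

Theorem~\ref{t1} is the combination of the next two statements, which are compared with earlier bounds in Table~\ref{tbl}.
They also give $f_k(n)=(\ga+o(1))kn$ whenever both $k$ and $n/k^2$ tend to infinity.

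\begin{theorem} \label{t2}
For every $k \geq 1$ there is a $k$-limited graph with $n \leq (k+1)^2$ nodes and more than $\ga kn$ edges.
\end{theorem}

\begin{theorem} \label{t3}
For every $\zeta>0$ there is $k_0$ such that $f_k(n) \leq (\ga+\zeta)kn$ for all $k \geq k_0$ and all $n$.
\end{theorem}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c||c|} \hline
{\bf lower bound} & {\bf upper bound} & {\bf reference}
\\\hline\hline
$k/2+1/2$ & - & \cite{BE}
\\\hline
- & $k$ & \cite{M-deg}
\\\hline
$k/2+3/4-O(1/k)$ & - & \cite{ST}
\\\hline
$(4-2\sqrt{3})k$ & $(4-2\sqrt{3}+o(1))k$ & this paper
\\\hline
\end{tabular}
\end{center}
\caption{Bounds on $c_k$ for general $k$.}
\label{tbl}
\end{table}

A $(k-1)$-limited graph contains no subdivision of $K_{2,k}$, and a graph with no such subdivision is $k$-limited.
This gives the following.

\begin{corollary}
If $k \rightarrow \infty$ and $n/k^2 \rightarrow \infty$, then the largest number of edges
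in an $n$-node graph with no subdivision of $K_{2,k}$ is $(\ga+o(1))kn$.
\end{corollary}

For comparison, Chudnovsky, Reed, \& Seymour \cite{CRS} proved that a graph with no $K_{2,k}$ minor
has at most $(k+1)(n-1)/2$ edges.

Our upper bound starts from an idea in the work of Nutov \cite{N} on data structures for cut queries.
Minimum node cuts cannot be arranged in a single laminar family, and \cite{N} gets around this in two steps.
First, a cut is stored at the terminal that lies on its smaller side, and each node turns out to need only a few sets.
Second, two stored small sets are non-laminar only when the owner of one lies on the boundary of the other,
and a boundary has room for only $k$ owners.
We adapt both steps to counting edges.
Almost every node will own a bounded number of small sets that account for its degree in excess of $k$.
This excess is then charged to the nodes inside the sets, and the size of a boundary limits how many owners can charge the same nodes.

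The setting for this argument is the following. Let $\Ga(S)$ be the set of nodes that have a neighbor in $S$; it may intersect $S$.

\begin{definition}
An {\bf $xy$-separation} is a partition $(A,Z,B)$ of $V$, with empty parts allowed, such that $|Z| \leq k+2$,
no edge joins $A$ to $B$, $\Ga(x) \cap B=\empt$, and $\Ga(y) \cap A=\empt$.
It is {\bf $M$-small} if $|A \cup Z| \leq Mk$.
A graph is {\bf $(k,M)$-local} if its maximum degree is at most $Mk$ and for any distinct $x,y$
it has an $M$-small $xy$-separation or an $M$-small $yx$-separation.
\end{definition}

\begin{theorem} \label{t4}
For every $M \geq 1$ and $\zeta>0$ there is $k_0$ such that for $k \geq k_0$,
any $(k,M)$-local graph on $n$ nodes has at most $(\ga+\zeta)kn$ edges.
\end{theorem}

Some other ingredients are borrowed as well.
The sampling in Lemma~\ref{l:T} is that of Chuzhoy \& Khanna \cite{CK},
and the induction in Section~\ref{s3} follows Mader \cite{M-sub}.
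Lemma~\ref{l:bundle} is an energy increment argument, as in regularity lemmas (cf. \cite{FK}),
and the resulting partition resembles the sparse decomposition of Hladk\'y et al. \cite{HKP}.
The only results used without proof are the theorems of Menger and Ramsey, and the theorem of \cite{M-deg} quoted above.
Our proof gives a very weak bound on the $o(1)$ term, and it does not give the exact value of $c_k$ for any fixed $k \geq 5$.

Section~\ref{s2} contains the construction, and Section~\ref{s3} derives Theorem~\ref{t3} from Theorem~\ref{t4}.
The proof of Theorem~\ref{t4} occupies Sections \ref{s4} and \ref{s5}.

\section{Dense {\em k}-limited graphs (Theorem~\ref{t2})} \label{s2}

As in the earlier counterexamples \cite{L,ST}, we glue dense pieces at single nodes.
Here the number of glued nodes in each piece is linear in $k$.

Let $1 \leq d \leq k$. Take disjoint cliques $C_0,\ldots,C_d$ with $k+1-d$ nodes each.
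For every pair $\{i,j\}$ of distinct indices add a node $x_{ij}$ and join it to all nodes of $C_i \cup C_j$.
Let $G_d$ be the resulting graph.

\begin{lemma}
$G_d$ is $k$-limited.
\end{lemma}
\begin{proof}
The clique nodes have degree $(k-d)+d=k$, so it is enough to separate two added nodes $x_{ij}$ and $x'$.
One of $i,j$, say $j$, is not an index of $x'$.
The neighbors of the set $C_j \cup \{x_{ij}\}$ are the $k+1-d$ nodes of $C_i$ and the $d-1$ nodes $x_{jh}$ with $h \neq i,j$.
These $k$ nodes do not include $x'$, and they separate $x_{ij}$ from $x'$.
\end{proof}

Put $m=k+1$. Then $G_d$ has $(d+1)(m-d/2) \leq m^2$ nodes and $(d+1)\left(\binom{m}{2}-\binom{d}{2}\right)$ edges,
so the number of edges per node is $\f{m(m-1)-d(d-1)}{2m-d}$.
Let $\alpha=2-\sqrt{3}$, and note that $\ga=2\alpha$ and $\eta=\alpha^2$.
Choose $d$ to be the integer nearest to $\alpha m$; then $1 \leq d \leq k$. We have
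$$
m(m-1)-d(d-1)-\ga(m-1)(2m-d)=\eta m+(1-\ga)d-(d-\alpha m)^2 \ .
$$
The right-hand side is positive, since $1-\ga>1/4 \geq (d-\alpha m)^2$. Theorem~\ref{t2} follows.

\section{Reduction to local graphs (Theorem~\ref{t3})} \label{s3}

Let $G$ be $k$-limited. Menger's Theorem gives for any distinct $x,y$ a partition $(A_{xy},Z_{xy},B_{xy})$ of $V$ with
$x \in A_{xy}$, $y \in B_{xy}$, and $|Z_{xy}| \leq k$, such that no edge other than $xy$ joins $A_{xy}$ to $B_{xy}$.
We fix one such partition for each pair.
Moving $x$ and $y$ to the middle part turns it into an $xy$-separation.

We first show that a small set of nodes cannot carry many of the edges.

\begin{lemma} \label{l:T}
In a $k$-limited graph on $n$ nodes, at most $n+5k\sqrt{n|T|}$ edges have an end in a given set $T \subs V$.
\end{lemma}
\begin{proof}
Every subgraph has a node of degree at most $k$, so the edges can be oriented with all outdegrees at most $k$.
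At most $k|T| \leq k\sqrt{n|T|}$ edges have their tail in $T$.
For $v \notin T$ let $N_v$ be the set of out-neighbors of $v$ in $T$, and let $h_v=|N_v| \leq k$. It remains to bound $\sum_v h_v$.

Put each node of $T$ in a set $S$ independently with probability $p=\f{1}{2k}$.
Call $v \notin T$ {\bf lucky} if $N_v \cap S$ is a pair $\{x,y\}$ and $Z_{xy} \cap S=\empt$.
This has probability at least $\binom{h_v}{2}p^2(1-p)^{2k} \geq \binom{h_v}{2}p^2/4$.
Form a multigraph on $S$ in which every lucky node $v$ contributes the edge $N_v \cap S$.
If $xy$ is one of its edges, then $A_{xy} \cap S$ and $B_{xy} \cap S$ partition $S$,
and every edge between these two sets is contributed by a node of $Z_{xy}$.
So each edge of the multigraph lies in an edge cut of size at most $k$.
Delete such cuts one at a time until no edge is left.
Each deletion increases the number of components, hence there are at most $k|S|$ lucky nodes.

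Taking expectations gives $\sum_v \binom{h_v}{2} \leq 8k^2|T|$.
Since $(h_v-1)^2 \leq 2\binom{h_v}{2}$ for $h_v \geq 1$, the Cauchy-Schwarz inequality gives $\sum_v h_v \leq n+4k\sqrt{n|T|}$.
\end{proof}

Now assume Theorem~\ref{t4}. Fix $0<\zeta \leq 1/5$, let $M=800/\zeta^2$, and let $k$ be large.
We prove by induction on $n$ that a $k$-limited graph with $n \geq Mk$ nodes satisfies
\begin{equation} \label{e:ind}
|E| \leq (\ga+2\zeta)k(n-k-2) \ .
\end{equation}

Suppose that some $xy$-separation $(A,Z,B)$ has $|A \cup Z|>Mk$ and $|B \cup Z|>Mk$.
Then $A,B \neq \empt$, so the induction hypothesis applies to $G[A \cup Z]$ and to $G[B \cup Z]$.
These two graphs contain all the edges and have at most $n+k+2$ nodes in total. Adding their bounds gives (\ref{e:ind}).

Otherwise, every pair has an $M$-small separation in one of the two directions.
As $|E| \leq kn$, at most $2n/M$ nodes have degree above $Mk$. Delete all the edges at these nodes.
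By Lemma~\ref{l:T} we delete at most $n+5kn\sqrt{2/M} \leq \zeta kn/2$ edges.
The remaining graph is $(k,M)$-local, so by Theorem~\ref{t4} it has at most $(\ga+\zeta/2)kn$ edges.
Thus $|E| \leq (\ga+\zeta)kn$. This implies (\ref{e:ind}), because $\zeta n \geq k+2$ and $\ga+2\zeta \leq 1$.

From (\ref{e:ind}) we get $c_k \leq (\ga+2\zeta)k$. Since $f_k(n) \leq c_k n$ for all $n$, Theorem~\ref{t3} follows.

\section{Small separations in local graphs (Theorem~\ref{t4})} \label{s4}

Fix $M \geq 1$ and $0<\xi \leq 1/100$, and define
$$
\beta=\f{\eta\xi}{2} \ , \qquad \theta=\f{\beta\xi}{16M} \ , \qquad \ep=\f{\beta\theta\eta\xi^2}{4M^3} \ , \qquad
\de=\xi{\left(\f{\ep^2}{M}\right)}^{M^2/\ep^3} ,
$$
and also $\Delta=\lceil M/(\theta\de) \rceil$ and $L=\lceil M\Delta/\xi \rceil$.
A {\bf constant} is a number that depends only on $M$ and $\xi$, and $k$ is assumed to be large in terms of $M$ and $\xi$.
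The $O(\cdot)$ notation hides absolute factors only.

Let $G=(V,E)$ be a $(k,M)$-local graph on $n$ nodes. Since $1+\eta=2\ga$, it suffices to prove that
\begin{equation} \label{e:goal}
2|E| \leq (1+\eta+O(\xi))kn \ .
\end{equation}
Deleting a node of degree less than $k/2$ keeps the graph local and decreases $2|E|$ by less than $k$.
So we may assume that $G$ is non-empty and has minimum degree at least $k/2$.
A {\bf small separation of $x$} is an $M$-small $xy$-separation for some $y \neq x$.
At most one node has no small separation.

We begin by collecting nodes with statistically similar neighborhoods.
For non-empty $P \subs V$ let $w_P(x)=|\Ga(x) \cap P|/|P|$, and let $w_P(T)=\sum_{x \in T}w_P(x)$.
Note that $w_P(T)$ is the average of $|\Ga(y) \cap T|$ over $y \in P$.

\begin{definition}
A set $P$ is a {\bf bundle} if $|P| \geq \de k$, $|P \cup \Ga(P)| \leq Mk$, and for every $T \subs V$,
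fewer than $\ep|P|$ nodes $y \in P$ have $|\Ga(y) \cap T|<w_P(T)-\ep k$.
\end{definition}

\begin{lemma} \label{l:bundle}
Every set $Y$ with $|Y| \geq \xi k$ and $|Y \cup \Ga(Y)| \leq Mk$ contains a bundle.
\end{lemma}
\begin{proof}
Start with $P=Y$. Suppose that the last condition of the definition fails for some $T$.
Let $S$ be the set of offending nodes, and let $S'=P \sem S$.
Then $|S| \geq \ep|P|$ and $w_S(T)<w_P(T)-\ep k$.
The deviations $|\Ga(y) \cap T|-w_P(T)$ sum to zero over $P$, so they sum to more than $\ep^2k|P|$ over $S'$.
Each is at most $Mk$, hence $|S'| \geq \ep^2|P|/M$.

The vectors $w_P,w_S,w_{S'}$ are supported on $\Ga(Y)$, so Cauchy-Schwarz gives $\|w_S-w_P\|^2 \geq \ep^2k/M$.
Since $w_P=\f{|S|}{|P|}w_S+\f{|S'|}{|P|}w_{S'}$, we get
$$
\f{|S|}{|P|}\|w_S\|^2+\f{|S'|}{|P|}\|w_{S'}\|^2 \geq \|w_P\|^2+\f{|S|}{|P|}\|w_S-w_P\|^2 \geq \|w_P\|^2+\f{\ep^3k}{M} \ .
$$
Thus replacing $P$ by one of $S,S'$ increases $\|w_P\|^2$ by at least $\ep^3k/M$, and keeps at least an $\ep^2/M$ fraction of $P$.
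As $\|w_P\|^2 \leq Mk$, this happens at most $M^2/\ep^3$ times, and the final set has at least $\de k$ nodes.
\end{proof}

Fix an inclusion maximal family $\BB$ of pairwise disjoint bundles; from now on ``bundle'' means a member of $\BB$.
Note that $|\BB| \leq n/(\de k)$. Let $U$ be the union of the bundles, and call the nodes of $H=V \sem U$ {\bf hubs}.
In the graph $G_d$, one may think of $U$ as the clique nodes and of $H$ as the added nodes.
Lemma~\ref{l:bundle} and the maximality of $\BB$ imply that
\begin{equation} \label{e:AH}
|A \cap H|<\xi k \qquad \mbox{for every small separation } (A,Z,B) \ .
\end{equation}

A node $x$ is {\bf attached} to a bundle $P$ if $w_P(x) \geq \theta$.
Let $\BB(x)$ be the family of bundles to which $x$ is attached. The degree bound gives
\begin{equation} \label{e:att}
\sum_{P \in \BB(x)}|P| \leq Mk/\theta \qquad \mbox{and} \qquad |\BB(x)| \leq \Delta \ .
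\end{equation}
Let $X(P)$ consist of $P$ and the nodes attached to $P$.
Then $|X(P)| \leq Mk$, and each node is in at most $\Delta+1$ of these sets.

\begin{definition}
For an integer $s \geq 1$, let $\La_s$ be the graph on $\BB$ in which distinct $P,Q$ are adjacent if $|X(P) \cap X(Q)| \geq k/s$.
Two bundles are {\bf $s$-close} if their distance in $\La_s$ is at most $s$.
\end{definition}

The graphs $\La_s$ grow with $s$. So $s$-closeness is monotone in $s$,
and if $P,Q$ are $s$-close and $Q,R$ are $s'$-close then $P,R$ are $(s+s')$-close.
The maximum degree of $\La_s$ is at most $M(\Delta+1)s$,
hence at most $N(s)=(M(\Delta+1)s+1)^s$ bundles are $s$-close to a given one. Let
$$
F(s)=2(s+L)+\lceil \Delta^2N(s+L)^2/\xi \rceil \ .
$$
A node $x$ is {\bf $s$-regular} if any two bundles of $\BB(x)$ that are $F(s)$-close are $s$-close.

\begin{lemma} \label{l:scale}
There is an integer $s \geq 1/(\theta\de)$, bounded by a constant, such that all but at most $\theta n$ nodes are $s$-regular.
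\end{lemma}
\begin{proof}
Let $s_1=\lceil 1/(\theta\de) \rceil$ and $s_{i+1}=F(s_i)$.
Two given bundles are $s_{i+1}$-close but not $s_i$-close for at most one $i$.
By (\ref{e:att}), a node therefore fails to be $s_i$-regular for at most $\Delta^2$ values of $i$.
By averaging, one of the first $\lceil \Delta^2/\theta \rceil$ terms of the sequence is as required.
\end{proof}

Fix such $s$. An edge is {\bf lost} if one of its ends is in a bundle to which the other end is not attached,
or if it joins two distinct bundles that are not adjacent in $\La_s$.
Let $G'$ be obtained from $G$ by deleting the lost edges. The notations $\Ga$ and $w_P$ will always refer to $G$.

\begin{lemma} \label{l:lost}
At most $2\theta Mkn$ edges are lost.
\end{lemma}
\begin{proof}
A bundle $P$ has at most $|\Ga(P)| \cdot \theta|P| \leq \theta Mk|P|$ edges to nodes not attached to it,
which makes at most $\theta Mkn$ edges in total.
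Any other lost edge $yz$ has $y \in P$, $z \in Q$, and $y,z \in X(P) \cap X(Q)$, where $|X(P) \cap X(Q)|<k/s$.
Given $P$, there are at most $Mk$ choices of $z$. This determines $Q$ and leaves fewer than $k/s$ choices of $y$.
So there are at most $\f{n}{\de k} \cdot \f{Mk^2}{s} \leq \theta Mkn$ such edges.
\end{proof}

Next, we want to separate $x$ from a node that looks like $x$ near a given bundle.
Such a separation must contain about as many nodes of each nearby bundle as $x$ has neighbors there.
The exception is a bundle whose own neighborhood fits into the separator; in this case only the common neighbors of the two nodes must be cut.
To account for this, for a bundle $P$ and $T \subs V$ let
$$
\om_P(T)=\sum_{x \in T}\left(2w_P(x)-w_P(x)^2\right) \ .
$$
Then
\begin{equation} \label{e:om}
\om_P(T) \leq \min\{|T|,2w_P(T)\} \qquad \mbox{and} \qquad \om_P(V) \leq Mk \ .
\end{equation}
We call $P$ {\bf narrow} if $\om_P(V) \leq (1+\xi)k$, and define
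\[
m_P(x) = \left \{ \begin{array}{ll}
w_P(x)^2|P| & \mbox{ if } P \mbox{ is narrow} \\
w_P(x)|P|   & \mbox{ otherwise.}
\end{array} \right .
\]
A small separation $(A,Z,B)$ of $x$ is {\bf full at $P$} if $|Z \cap Q| \geq m_Q(x)-2\ep|Q|$ for every bundle $Q$ that is $s$-close to $P$.
By (\ref{e:att}), the error terms satisfy
\begin{equation} \label{e:err}
\sum_{Q \in \BB(x)}2\ep|Q| \leq \xi k \ .
\end{equation}

\begin{lemma} \label{l:full}
There is a constant $C$ such that for every bundle $P$, all but at most $C$ nodes have a small separation that is full at $P$.
\end{lemma}
\begin{proof}
Say that two nodes $x,y$ are {\bf alike in $Q$} if
$$
|w_Q(x)-w_Q(y)| \leq \ep \qquad \mbox{and} \qquad |\Ga(x) \cap \Ga(y) \cap Q| \geq (w_Q(x)w_Q(y)-\ep)|Q| \ .
$$
Let $q=\lceil 1/\ep \rceil+1$. We claim that among any $q^2$ nodes, two are alike in $Q$.
Some $q$ of them have their $w_Q$-values in an interval of length $\ep$.
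For each such $x$, let $v_x \in \mathbb{R}^Q$ be the indicator vector of $\Ga(x) \cap Q$ minus the constant vector $w_Q(x)$.
Then $\|v_x\|^2 \leq |Q|$ and $\langle v_x,v_y \rangle=|\Ga(x) \cap \Ga(y) \cap Q|-w_Q(x)w_Q(y)|Q|$.
If no two were alike, we would get $\|\sum_x v_x\|^2<q|Q|(1-(q-1)\ep) \leq 0$, which is impossible.

At most $N(s)$ bundles are $s$-close to $P$.
By the claim and Ramsey's Theorem, there is a constant $C$ such that any set of more than $C$ nodes
contains two nodes $x,y$ that are alike in all these bundles.
It suffices to show that one of these two has a separation as in the lemma.
Since $G$ is local, we may name them so that there is an $M$-small $xy$-separation $(A,Z,B)$.
Let $Q$ be $s$-close to $P$.
\begin{itemize}
\item
If $|Q \cap A|<\ep|Q|$, then $\Ga(x) \cap B=\empt$ gives $|Z \cap Q| \geq (w_Q(x)-\ep)|Q|$.
\item
If $|Q \cap B|<\ep|Q|$, then $\Ga(y) \cap A=\empt$ gives $|Z \cap Q| \geq (w_Q(y)-\ep)|Q| \geq (w_Q(x)-2\ep)|Q|$.
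\item
Otherwise, at least $\ep|Q|$ nodes of $Q$ have no neighbor in $B$. As $Q$ is a bundle, $w_Q(B) \leq \ep k$.
In the same way $w_Q(A) \leq \ep k$. By (\ref{e:om}), $\om_Q(V) \leq |Z|+4\ep k \leq (1+\xi)k$, so $Q$ is narrow.
All the common neighbors of $x,y$ are in $Z$, hence $|Z \cap Q| \geq (w_Q(x)^2-2\ep)|Q|$.
\end{itemize}
In each case $|Z \cap Q| \geq m_Q(x)-2\ep|Q|$.
\end{proof}

A node is {\bf good} if it is $s$-regular, has a small separation, and for every bundle $P$ has a small separation that is full at $P$.
Since $k$ is large and $n>k/2$, at most $\theta n+1+Cn/(\de k) \leq 3\theta n$ nodes are not good.
Their degrees sum to at most $3\theta Mkn \leq \xi kn$. Let $H^*$ be the set of good hubs.

For a hub $x$ let $\BB^*(x)=\BB(x)$.
For a node $x$ in a bundle $P$, let $\BB^*(x)$ consist of the members of $\BB(x)$ that are $s$-close to $P$,
and let $\tau(x)=\min\{\om_P(V)/k,1\}$.
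The {\bf reduced degree} of a node $x$ is
$$
d^*(x)=|\Ga(x) \cap H|+\sum_{Q \in \BB^*(x)}m_Q(x) \ .
$$
It is at most the degree of $x$ in $G$.

\begin{lemma} \label{l:U}
$\displaystyle 2|E| \leq k\sum_{y \in U}\tau(y)+\sum_{x \in H^*}d^*(x)+O(\xi kn)$.
\end{lemma}
\begin{proof}
Every $G'$-neighbor of a node $x$ is a hub or lies in a bundle of $\BB^*(x)$. Together with Lemma~\ref{l:lost} this gives
$$
2|E| \leq \sum_{x \in V}d^*(x)+\sum_{P \mbox{\scriptsize \ narrow}}|P|\sum_{x \in V}\left(w_P(x)-w_P(x)^2\right)+O(\xi kn) \ .
$$
Let $P$ be narrow. The degrees of its nodes sum to $|P|w_P(V)$.
So their reduced degrees and the term of $P$ in the second sum add up to at most
$|P|\om_P(V) \leq k\sum_{y \in P}(\tau(y)+\xi)$.

Let $y$ be a good node in a bundle $P$ that is not narrow, so $\tau(y)=1$.
Take a small separation $(A,Z,B)$ of $y$ that is full at $P$.
By (\ref{e:AH}) we have $|\Ga(y) \cap H| \leq |Z \cap H|+\xi k$,
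and by (\ref{e:err}) we have $\sum_{Q \in \BB^*(y)}m_Q(y) \leq |Z \cap U|+\xi k$.
Hence $d^*(y) \leq (1+3\xi)k$.

The remaining nodes are in $H^*$ or are not good, and the latter contribute at most $\xi kn$.
\end{proof}

So a node $y \in U$ falls short of the target degree $(1+\eta)k$ by about $(1+\eta-\tau(y))k$.
In the next section we show that these savings cover the excess of the hubs.

\begin{lemma} \label{l:H}
$\displaystyle \sum_{x \in H^*}d^*(x) \leq (1+\eta)k|H|+k\sum_{y \in U}(1+\eta-\tau(y))+O(\xi kn)$.
\end{lemma}

Lemmas \ref{l:U} and \ref{l:H} together give (\ref{e:goal}), and with it Theorem~\ref{t4}.

\section{Charging the hubs through boundaries (Lemma~\ref{l:H})} \label{s5}

For $W \subs U$, the {\bf boundary} $\p W$ is the set of nodes outside $W$ that have a $G'$-neighbor in $W$.
Let $x \in H^*$. Since $x$ is $s$-regular and $F(s) \geq 2s$, being $s$-close is an equivalence relation on $\BB(x)$.
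Its classes are the {\bf clusters} of $x$. Bundles in distinct clusters of $x$ are not $F(s)$-close.
We write $V(\KK)$ for the union of the bundles in a cluster $\KK$.
The next lemma assigns to $x$ one small set for each cluster.

\begin{lemma} \label{l:sets}
Let $x \in H^*$ have clusters $\KK_1,\ldots,\KK_r$, where $r \geq 1$.
There are sets $W_j \subs U$ and real numbers $a \geq 0$, $b_j>0$, and $g_j$ ($j=1,\ldots,r$),
such that with $b=a+\sum_j b_j$ we have:
\begin{enumerate}
\item
$d^*(x) \leq (b+\sum_j g_j)k$.
\item
$b \leq 1+4\xi$, and $b+g_j \leq 1+5\xi$ for every $j$.
\item
$|\p W_j| \leq b_jk$ and $|\Ga(x) \cap V(\KK_j) \cap W_j| \geq g_jk$.
\item
$|W_j \cup \p W_j| \leq Mk$, and any two bundles that intersect $W_j$ are $F(s)$-close.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $P_j \in \KK_j$. Let $R_j$ be the union of the sets $X(Q)$ over the bundles $Q$ at distance at most $L$ from $\KK_j$ in $\La_s$.
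These bundles are $(s+L)$-close to $P_j$.
We claim that $|R_i \cap R_j| \leq \xi k/\Delta^2$ for $i \neq j$.
If not, some bundle $Q$ used for $R_i$ and some bundle $Q'$ used for $R_j$ satisfy
$|X(Q) \cap X(Q')| \geq \xi k/(\Delta^2N(s+L)^2)$.
By the definition of $F$, the bundles $P_i,P_j$ are then $F(s)$-close, a contradiction.

Define $a$ and $a_1,\ldots,a_r$ by
$$
ak=\Big|(\Ga(x) \cap H) \sem \bigcup_j R_j\Big| \ , \qquad a_jk=|\Ga(x) \cap H \cap R_j|+\sum_{Q \in \KK_j}m_Q(x) \ .
$$
For each $i$ take a small separation $(A_i,Z_i,B_i)$ of $x$ that is full at $P_i$, and let $Z_i^*=Z_i \cup (A_i \cap H)$.
Then $\Ga(x) \cap H \subs Z_i^*$, and $|Z_i^*| \leq (1+2\xi)k$ by (\ref{e:AH}).
Put $z_{ij}=|Z_i^* \cap R_j|/k+\xi/\Delta$. Since $r \leq \Delta$, the claim gives the first inequality below.
The second one holds by fullness and (\ref{e:err}).
\begin{equation} \label{e:z}
a+\sum_j z_{ij} \leq 1+4\xi \qquad \mbox{and} \qquad z_{ii} \geq a_i-\xi \qquad \mbox{for every } i \ .
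\end{equation}
Let $b_j=\min_i z_{ij}$ and $g_j=a_j-b_j$. Property~1 holds since $d^*(x) \leq (a+\sum_j a_j)k$.
Property~2 follows from (\ref{e:z}), as $b+g_i=a+a_i+\sum_{j \neq i}b_j \leq a+\sum_j z_{ij}+\xi$.

To define $W_j$, fix $i$ with $b_j=z_{ij}$.
Let {\bf layer $\ell$} be the union of the bundles at distance exactly $\ell$ from $\KK_j$ in $\La_s$.
Some layer $\ell \in \{1,\ldots,L\}$ contains at most $Mk/L \leq \xi k/\Delta$ nodes of $A_i$.
Let $W_j$ consist of the nodes of $A_i$ in layers $0,\ldots,\ell-1$.
Then $W_j \cup \p W_j \subs A_i \cup Z_i$, and the bundles that intersect $W_j$ are $(s+L)$-close to $P_j$. This gives property~4.

By the definition of $G'$, every $v \in \p W_j$ is attached to a bundle that intersects $W_j$, so $v \in R_j$.
If $v \notin Z_i^*$ then $v \in A_i \cap U$, and again by the definition of $G'$, $v$ is in layer $\ell$.
Hence $|\p W_j| \leq z_{ij}k=b_jk$.
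Finally, the set $(\Ga(x) \cap H \cap R_j) \cup (\Ga(x) \cap V(\KK_j))$ has at least $a_jk$ nodes, all in $R_j$.
At most $b_jk$ of them are in $Z_i^*$, and the others are in $A_i \cap V(\KK_j) \subs W_j$. This gives property~3.
\end{proof}

List the pairs $(W_j,b_j)$ of Lemma~\ref{l:sets}, over all good hubs and all their clusters, by non-decreasing second entry.
We use this list to pass the savings of the nodes in $U$ to the hubs. For $u \geq 0$ and $t>0$ let
$$
\rho(u,t)=\f{\eta\max\{t,1-u\}}{t^2} \ .
$$
This function is non-increasing in each variable.

\medskip

\begin{algorithm}[H]
\caption{{\bf Distribute-Credit}}
\label{alg}
give every $y \in U$ credit $(1+\eta-\tau(y))k$, and every hub credit $0$ \\
$S \gets \empt$ \\
\ForEach{\em pair $(W,t)$ of the list, in order}
{
$D \gets W \sem S$ \\
\If{$|D| \geq \xi tk$}
{
if $t>\eta$, top up the credit of every $y \in D$ to at least $kt\rho(|D|/k,t)$ \\
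take all the credit from the nodes of $D$, and let $\Phi$ be its total \\
give $\Phi/(tk)$ to every node of $\p W$ \\
$S \gets S \cup W$
}
}
\end{algorithm}

\medskip

Since $|\p W| \leq tk$, the total credit can increase only through top-ups.
A {\bf round} is an iteration in which $|D| \geq \xi tk$.
Let $W^i,t^i,D^i$ be the values of $W,t,D$ in round $i$, and let $u^i=|D^i|/k$.
The sets $D^i$ are pairwise disjoint, and the numbers $t^i$ are non-decreasing.
Every node of $D^i$ starts with credit at least $\eta k$ and keeps it until round $i$.
So in round $i$, each node of $\p W^i$ receives at least
\begin{equation} \label{e:pay1}
\eta|D^i|/t^i \geq \eta\xi k=2\beta k \ .
\end{equation}
Using (\ref{e:pay1}) if $t^i \leq \eta$, and the top-up if $t^i>\eta$, we see that this amount is also at least
\begin{equation} \label{e:pay2}
|D^i|\min\{1,\rho(u^i,t^i)\} \ .
\end{equation}

The top-ups are cheap for the following reason.
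If $D^i$ is small, then its nodes either have low degree and thus large savings,
or have many neighbors in earlier sets and were paid by them.

\begin{lemma} \label{l:top}
The top-ups sum to at most $3\xi kn$.
\end{lemma}
\begin{proof}
Call a node {\bf damaged} if at least $\beta k/4$ lost edges are incident to it.
By Lemma~\ref{l:lost}, at most $16\theta Mn/\beta=\xi n$ nodes are damaged.

Fix a round $i$ with $t^i>\eta$, and write $t=t^i$ and $u=u^i$. The credit that a node of $D^i$ needs is
$$
kt\rho(u,t)=\eta k+\f{\eta k}{t}\max\{0,1-u-t\} \leq k \ .
$$
Split $Y=V \sem (D^i \cup \p W^i)$ into the parts $Y \cap D^h$ for $h<i$, and one remaining part.
No node of $D^i$ has a $G'$-neighbor in the remaining part.

Let $P$ be a bundle. We group the parts into {\bf blocks} according to their weight $\om_P$.
A part of weight at least $\beta k$ is a block by itself.
The other parts are merged greedily into blocks of weight between $\beta k$ and $2\beta k$,
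leaving out parts of total weight less than $\beta k$.
By (\ref{e:om}) there are at most $M/\beta$ blocks, and each block $T$ has $w_P(T) \geq \beta k/2$.
Call $y \in P \cap D^i$ {\bf typical} if $|\Ga(y) \cap T| \geq \beta k/4$ for every block $T$.
Since $P$ is a bundle and $\ep \leq \beta/4$, at most $(M\ep/\beta)|P|$ nodes of $P \cap D^i$ are not typical.

Let $y \in P \cap D^i$ be typical and not damaged.
Then every block $T$ contains a $G'$-neighbor of $y$, which lies in $D^h$ for some $h<i$.
As $y \notin W^h$, we have $y \in \p W^h$.
We claim that in round $h$ the node $y$ received at least $(\eta/t)\om_P(T)$.
If $T$ is a single part, this follows from (\ref{e:pay1}), since $\om_P(T) \leq |D^h|$ and $t^h \leq t$.
If $T$ is a merged block, it also follows from (\ref{e:pay1}), since $\om_P(T) \leq 2\beta k$ and $\eta<t$.
Distinct blocks give distinct rounds, so $y$ received at least $(\eta/t)\om_P(Y)-\beta k$ in total.
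By (\ref{e:om}), $\om_P(Y) \geq k\max\{0,\tau(y)-u-t\}$. Therefore the credit of $y$ is at least
$$
\eta k+(1-\tau(y))k+\f{\eta k}{t}\max\{0,\tau(y)-u-t\}-\beta k \geq kt\rho(u,t)-\beta k \ ,
$$
where we used $\tau(y) \leq 1$ and $\eta<t$. So the top-up of $y$ is at most $\beta k \leq \xi k$.

It remains to count the nodes of $D^i$ that are neither typical nor damaged.
Suppose that $P$ contains a node of $D^i$ that is not damaged.
This node has at least $k/4$ neighbors in $G'$. They all lie in $W^i \cup \p W^i$ and are attached to $P$.
By (\ref{e:att}) and $|W^i \cup \p W^i| \leq Mk$, the sizes of all such bundles $P$ sum to at most $4M^2k/\theta$.
So the number of nodes in question is at most
$$
\f{M\ep}{\beta} \cdot \f{4M^2k}{\theta}=\eta\xi^2k \leq \xi|D^i| \ .
$$
Over all rounds this is at most $\xi n$. These nodes and the damaged ones need at most $k$ each, and the lemma follows.
\end{proof}

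The value of $\eta$ is dictated by the next inequality. We will use that $(1+\eta)^2=16\eta$ and $\eta>1/14$.

\begin{lemma} \label{l:num}
If $0<g<1$, $0<t \leq 1-g$, and $u \geq g$, then
$$
t+g-u\min\{1,\rho(u,t)\} \leq \f{(1+\eta)t}{1-g} \ .
$$
\end{lemma}
\begin{proof}
Let $\lambda=\f{g+\eta}{1-g}$. The inequality is equivalent to $u\min\{1,\rho(u,t)\}+\lambda t \geq g$.
Since $u \geq g$, we only need to show that $u\rho(u,t)+\lambda t \geq g$.
As a function of $u$, the product $u\rho(u,t)$ is concave on $[g,1-t]$ and increasing for $u \geq 1-t$.
So it suffices to consider $u=1-t$ and $u=g$.

For $u=1-t$ we need $\eta/t+\lambda t \geq g+\eta$. The left-hand side is at least $2\sqrt{\eta\lambda}$,
and $4\eta\lambda \geq (g+\eta)^2$ holds because
$$
(1-g)(g+\eta) \leq (1+\eta)^2/4=4\eta \ .
$$

For $u=g$ we need $\eta g(1-g)/t^2+\lambda t/2+\lambda t/2 \geq g$.
By the AM-GM inequality for three terms, it is enough that $27\eta(g+\eta)^2 \geq 4g^2(1-g)$.
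As $\eta>1/14$, the left-hand side exceeds $\f{27}{14}(g^2+g/7)$.
So it is enough that $4g^2-\f{29}{14}g+\f{27}{98} \geq 0$, and this quadratic has discriminant $-\f{23}{196}<0$.
\end{proof}

\begin{lemma} \label{l:hub}
If $x \in H^*$ has credit $\pi(x)$ at the end of Algorithm~\ref{alg}, then $d^*(x) \leq \pi(x)+(1+\eta+O(\xi))k$.
\end{lemma}
\begin{proof}
If $\BB(x)=\empt$, then any small separation of $x$ and (\ref{e:AH}) give $d^*(x)=|\Ga(x) \cap H| \leq (1+2\xi)k$.
Otherwise, we use the notation of Lemma~\ref{l:sets}.

Consider the moment right after the pair $(W_j,b_j)$ is processed. Then $|W_j \sem S|<\xi b_jk$.
Let $I_j$ be the set of rounds $i$ up to this moment for which $D^i$ intersects $\Ga(x) \cap V(\KK_j)$,
and let $u_j=\sum_{i \in I_j}u^i$. By property~3, $u_j \geq g_j-\xi b_j$.
The edges from $x$ to $V(\KK_j)$ are not lost, so $x \in \p W^i$ for all $i \in I_j$.
For these rounds $t^i \leq b_j$ and $u^i \leq u_j$.
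By (\ref{e:pay2}) and the monotonicity of $\rho$, in the rounds of $I_j$ the hub $x$ receives at least $p_jk$, where
$$
p_j=u_j\min\{1,\rho(u_j,b_j)\} \ .
$$
By property~4, no set in the list intersects bundles from two distinct clusters of $x$.
Hence the sets $I_j$ are pairwise disjoint, and by property~1
\begin{equation} \label{e:sum}
\f{d^*(x)-\pi(x)}{k} \leq a+\sum_j(b_j+g_j-p_j) \ .
\end{equation}

We bound each term by its share of $1+\eta$.
From $b \leq 1+4\xi$ and $\xi \leq 1/100$ we get $1+\xi \leq (1+\eta)/b$. In particular, $a \leq (1+\eta)a/b$.
For the $j$-th term there are three cases.
\begin{itemize}
\item
If $b_j \leq \eta$ then $\rho(u_j,b_j) \geq 1$, so $p_j=u_j$.
The term is at most $(1+\xi)b_j \leq (1+\eta)b_j/b$.
\item
If $b_j>\eta$ and $g_j \leq 5\xi$, the term is at most $b_j+5\xi \leq (1+\eta)b_j/b+5\xi$.
\item
If $b_j>\eta$ and $g=g_j-5\xi$ is positive, then $b_j \leq b \leq 1-g$ by property~2, and $u_j \geq g$.
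By Lemma~\ref{l:num}, the term is at most $\f{(1+\eta)b_j}{1-g}+5\xi \leq (1+\eta)b_j/b+5\xi$.
\end{itemize}
At most $b/\eta<15$ indices have $b_j>\eta$.
Since $a+\sum_j b_j=b$, the right-hand side of (\ref{e:sum}) is at most $1+\eta+75\xi$.
\end{proof}

By Lemma~\ref{l:top}, the final credits of the hubs sum to at most $k\sum_{y \in U}(1+\eta-\tau(y))+3\xi kn$.
Summing Lemma~\ref{l:hub} over $x \in H^*$ now gives Lemma~\ref{l:H}.
This establishes Theorem~\ref{t4}, and therefore Theorems \ref{t3} and \ref{t1}.

\begin{thebibliography}{99}

\bibitem{Ba}
P.~B\'artfai.
Solution of a problem posed by P.~Erd\H{o}s (in Hungarian).
{\em Mat. Lapok}, 11, 1960.

\bibitem{EP}
T.~F. Bloom.
Erd\H{o}s problems. \url{https://www.erdosproblems.com}.

\bibitem{B}
B.~Bollob\'as.
On graphs with at most three independent paths connecting any two vertices.
{\em Studia Sci. Math. Hungar.}, 1:137--140, 1966.

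\bibitem{B-book}
B.~Bollob\'as.
{\em Extremal Graph Theory}. Academic Press, 1978.

\bibitem{BE}
B.~Bollob\'as and P.~Erd\H{o}s.
On extremal problems in graph theory (in Hungarian).
{\em Mat. Lapok}, 13:143--152, 1962.

\bibitem{CRS}
M.~Chudnovsky, B.~Reed, and P.~Seymour.
The edge-density for $K_{2,t}$ minors.
{\em J. Combin. Theory Ser. B}, 101:18--46, 2011.

\bibitem{CK}
J.~Chuzhoy and S.~Khanna.
An $O(k^3 \log n)$-approximation algorithm for vertex-connectivity survivable network design.
In {\em FOCS}, 2009. arXiv:0812.4442.

\bibitem{FK}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
{\em Combinatorica}, 19:175--220, 1999.

\bibitem{HKP}
J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein, and E.~Szemer\'edi.
The approximate Loebl--Koml\'os--S\'os conjecture I: The sparse decomposition.
{\em SIAM J. Discrete Math.}, 31:945--982, 2017.

\bibitem{L}
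J.~L. Leonard.
On a conjecture of Bollob\'as and Erd\H{o}s.
{\em Period. Math. Hungar.}, 3:281--284, 1973.

\bibitem{M-sub}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte.
{\em Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{M-ext}
W.~Mader.
Ein Extremalproblem des Zusammenhangs von Graphen.
{\em Math. Z.}, 131:223--231, 1973.

\bibitem{M-deg}
W.~Mader.
Grad und lokaler Zusammenhang in endlichen Graphen.
{\em Math. Ann.}, 205:9--11, 1973.

\bibitem{N}
Z.~Nutov.
Data structures for connectivity and cut queries.
arXiv:2110.09102.

\bibitem{ST}
B.~A. S{\o}rensen and C.~Thomassen.
On $k$-rails in graphs.
{\em J. Combin. Theory Ser. B}, 17:143--159, 1974.

\end{thebibliography}

\end{document}
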